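\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\ssum}{\mathsf{s}}
\newcommand{\fib}{\mathsf{f}}

\title{Covering a $\delta^2$-fraction of the large spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a set of density $\alpha$ in a finite abelian group, Bloom showed that a $\delta$-fraction of the $\delta$-large spectrum has dimension $O(\delta^{-1}\log(2/\alpha))$. We show that a $\delta^2$-fraction has dimension $\log(2/\alpha)\,(\log(1/\delta))^{O(1)}$. This determines the trade-off between fraction and dimension, for all fractions between $\delta^2$ and $1$, up to a power of $\log(1/\delta)$. In groups of bounded exponent, a $\delta^{2+\e}$-fraction has dimension $\e^{-O(1)}\log(2/\alpha)$. We also give the optimal form of Lee's approximation theorem for generalized Riesz products.
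\end{abstract}

\section{Introduction}

Consider a probability density $f$ on a finite abelian group $G$, such as $f=\mathbf 1_A/\alpha$ for a set $A$ of density $\alpha$. Its large spectrum is $\Spec_\delta(f)=\{\gamma\in\hat G:|\hat f(\gamma)|>\delta\}$. A subset of $\hat G$ is \emph{$d$-covered} if it consists of $\{-1,0,1\}$-combinations of $d$ fixed elements.\footnote{It does not matter whether repetitions are allowed among these elements. A second copy of $\gamma$ can be replaced by the first of $2\gamma,4\gamma,\ldots$ that is not yet present. If all of them are present, the copy is redundant.} We measure the concentration of $f$ by
\[
K(f)=1+\log \E f^2,
\]
which is $1+\log(1/\alpha)$ in the case of a set.

By Chang's Lemma \cite{Chang}, all of $\Spec_\delta(f)$ is $O(K(f)/\delta^2)$-covered. Bloom \cite{Bloom}, building on Bateman and Katz \cite{BK}, proved that a $\delta$-fraction is $O(K(f)/\delta)$-covered. Lee \cite{Lee} deduced Bloom's theorem from a general approximation theorem for densities. The results of Chang and Bloom both cover a $\rho$-fraction in dimension about $\rho K(f)/\delta^2$, and a product of biased coins shows that one cannot do better. Our main theorem extends this trade-off from $\rho=\delta$ down to $\rho=\delta^2$. Throughout, $C$ denotes an absolute constant that may change between statements.

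\begin{theorem}\label{thm:main}
For every density $f$ on $G$, every $0<\delta<e^{-3}$ and every $\delta^2\le\rho\le1$, there is a set $S\subseteq\Spec_\delta(f)$ with $|S|\ge\rho\,|\Spec_\delta(f)|$ that is $d$-covered for
\[
d\le \frac{\rho}{\delta^2}\,K(f)\Big(\log\frac1\delta\Big)^{C}.
\]
\end{theorem}

At $\rho=\delta^2$, the factor $1/\delta$ in Bloom's dimension bound becomes a power of $\log(1/\delta)$. To our knowledge, no earlier result covers even a $\delta^{O(1)}$-fraction in dimension $K(f)\delta^{-o(1)}$. In groups such as $\mathbb F_p^n$, the dimension can be made independent of $\delta$.

\begin{theorem}\label{thm:torsion}
Suppose that $r\ge2$ and $rx=0$ for all $x\in G$. For every density $f$, every $0<\delta<e^{-3}$ and every $0<\e\le\frac12$, there is a set $S\subseteq\Spec_\delta(f)$ with $|S|\ge\delta^{2+\e}|\Spec_\delta(f)|$ that is $d$-covered for
\[
d\le O_r\big(\e^{-C}K(f)\big).
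\]
\end{theorem}

Both the exponent $2$ and the linear dependence on $K(f)$ are best possible. We do not prove the joint endpoint, a $\delta^2$-fraction in dimension $O(K(f))$, and this remains open even in $\mathbb F_2^n$. Because of the logarithmic factor, Theorem~\ref{thm:main} adds nothing to the results of Bloom and Chang when $\rho\ge\delta$.

Lee's results are stated for the relative entropy $\Ent(f)=\E[f\log f]$, which equals $K(f)-1$ for sets and is never larger. We settle that setting too. We remove the additive term of order $\log(1/\eta)/\log\log(1/\eta)$ from his approximation theorem, after which both of its parameters are optimal. We also show that, in terms of $\Ent(f)$, Bloom's dimension bound cannot be improved for any fraction that depends only on $\delta$. So the use of $K(f)$ above is necessary.

The closest earlier result to Theorem~\ref{thm:torsion} is due to Cohen and Zakharov \cite{CZ}, who show that a set $A\subseteq\mathbb F_2^n$ with $|A+A|\le|A|^{2-\eta}$ has large intersections with cosets of a subspace of dimension $O_\eta(\log|A|)$. They need control of a sumset or of an independent sum, whereas a large spectrum is only known to have large energies. Our proof of Theorem~\ref{thm:torsion} adapts their local-to-global idea, and it uses both the theorem and the endgame of Gowers, Green, Manners and Tao \cite{GGMT1,GGMT2}. A different strengthening of Chang's Lemma appears in \cite{CF}.

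The proof of Theorem~\ref{thm:main} uses only Shannon's inequalities and Chang's Lemma. It repeatedly modifies an exchangeable random tuple of characters, using moves that lose nothing on average and shrink the square root of its total correlation. This is in the spirit of Ar\i kan's polarization \cite{Arikan} and of the iteration in the structure theorem of \cite{BK}. We also borrow the pinning of coordinates \cite{Montanari} and the area identity of coding theory \cite{AKB}.

Section~\ref{sec:approx} contains the approximation theorem. Section~\ref{sec:energy}, which is independent of it, proves an inverse theorem for higher energies. Section~\ref{sec:spectrum} deduces the covering theorems and gives the lower bounds.

\section{A sharp approximation theorem}\label{sec:approx}

Let $(X,\mu)$ be a finite probability space, with expectation $\E$ and inner product $\langle f,g\rangle=\E[fg]$. A density is a function $f\ge0$ with $\E f=1$. Let $\cF$ be a family of functions $X\to[-1,1]$, and put $\|f\|_\cF=\sup_{\varphi\in\cF}|\langle f,\varphi\rangle|$. Following \cite{Lee}, a \emph{degree-$d$ Riesz $\cF$-product} is a function $\prod_{i=1}^d(1+\e_i\varphi_i)$ with $\varphi_i\in\cF$ and $\e_i\in\{-1,0,1\}$.

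\begin{theorem}\label{thm:approx}
For every density $f$ and $0<\eta\le\frac12$, there are $\cF'\subseteq\cF$ and a non-negative combination $g$ of degree-$d$ Riesz $\cF'$-products such that $g$ is a density, $\|f-g\|_\cF\le\eta$, and
\[
|\cF'|\le5\,\frac{\Ent(f)}{\eta^2},\qquad d\le10\,\frac{\Ent(f)}{\eta}+2.
\]
\end{theorem}

The corresponding bounds in \cite[Thm.~2.1]{Lee} are $9\,\Ent(f)/\eta^2$ and $12\,\Ent(f)/\eta+O\big(\frac{\log(1/\eta)}{\log\log(1/\eta)}\big)$. We follow the mirror descent used there, but with a polynomial potential, so that no exponential has to be truncated.

\begin{proof}
Let $d=\lceil10\,\Ent(f)/\eta+2\eta\rceil$. For $\|\psi\|_\infty\le d/4$, let $c=c(\psi)\in[-d/4,d/4]$ be the unique number for which $w=1+(\psi-c)/d$ satisfies $\E w^{d+1}=1$. Then $\frac12\le w\le\frac32$. Put $g=w^d/\E w^d$ and $J(\psi)=\langle f,\psi\rangle-c(\psi)$.

For $|x|\le d/2$, the difference $(1+x/d)^d-e^{4x/5}$ has the sign of $x$. Integrating from $0$,
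\[
\tfrac{d}{d+1}\big((1+x/d)^{d+1}-1\big)\ge\tfrac54\big(e^{4x/5}-1\big).
\]
Hence $\E e^{4(\psi-c)/5}\le1$, and the variational formula for entropy gives $J(\psi)\le\frac54\Ent(f)$.

Differentiating $\E w^{d+1}=1$ twice along a line $\psi+t\varphi$, with $\|\varphi\|_\infty\le1$, gives
\[
c'=\langle g,\varphi\rangle,\qquad c''=\frac{\E[w^{d-1}(\varphi-c')^2]}{\E w^d}\le2.
\]
Start from $\psi=0$, where $J=0$. While some $\varphi\in\pm\cF$ has $\langle f-g,\varphi\rangle>\eta$, add $\eta\varphi/2$ to $\psi$. This increases $J$ by at least $\eta^2/4$. Let $n=\lfloor5\,\Ent(f)/\eta^2\rfloor$. During the first $n+1$ steps we would have $\|\psi\|_\infty\le d/4$, so the bound on $J$ shows that the process stops after some $k\le n$ steps.

If $\varphi_1,\ldots,\varphi_k$ were used, then $dw=(d-c-k\eta/2)+\frac\eta2\sum_i(1+\varphi_i)$, and the first term is positive. Expanding $w^d$ shows that $g$ has the required form.
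\end{proof}

\section{An inverse theorem for higher energies}\label{sec:energy}

Fix a non-empty set $\Gamma\subseteq\hat G$, and let $E_{2m}(\Gamma)$ count the solutions in $\Gamma$ of $\gamma_1+\cdots+\gamma_m=\gamma_1'+\cdots+\gamma_m'$.

\begin{theorem}\label{thm:energy}
Let $m$ be a power of two and $L\ge1$, and suppose that $E_{2m}(\Gamma)\ge e^{-mL}|\Gamma|^{2m}$.
\begin{enumerate}
\item[(i)] Some $S\subseteq\Gamma$ with $|S|\ge e^{-L-7}|\Gamma|$ is $m(2L)^C$-covered.
\item[(ii)] If $rG=0$ and $0<\e\le\frac12$, then there is a subgroup $V\le\hat G$ with $\log|V|\le O_r(\e^{-C}mL)$, one of whose cosets contains at least $e^{-(1+\e)L}|\Gamma|$ elements of $\Gamma$.
\end{enumerate}
\end{theorem}

For example, if $E_4(\Gamma)\ge|\Gamma|^3/M$, then H\"older's inequality gives $E_{2m}(\Gamma)\ge M^{1-m}|\Gamma|^{2m-1}$. Taking $m\asymp1+\log|\Gamma|$ in (i), we find a subset of size $\Omega(|\Gamma|/M)$ that is covered in dimension $(1+\log|\Gamma|)(2+\log M)^{O(1)}$. One may compare this with \cite[Thm.~20]{SS}, which gives size $\Omega(|\Gamma|/M^{25/8})$ and dimension $O(M^{7/8}\log|\Gamma|)$.

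\subsection{Configurations}

We write $H$ and $I$ for Shannon entropy and mutual information, with natural logarithms. The total correlation of $W_1,\ldots,W_n$ is $\sum_iH(W_i)-H(W_1,\ldots,W_n)$. It does not increase when the $W_i$ are replaced by functions of disjoint groups of them.

A \emph{configuration} of length $m$, where $m$ is a power of two, consists of a finitely supported random variable $Z$, a subgroup $V\le\hat G$ determined by $Z$, and random elements $X_1,\ldots,X_m\in\Gamma$ that are exchangeable conditionally on $Z$. Put $\Sigma_i=X_1+\cdots+X_i\bmod V$. The parameters of the configuration are the non-negative numbers
\[
\kappa=\log|\Gamma|-H(X_1|Z),\quad
\tau=H(X_1|Z)-\frac{H(X_1,\ldots,X_m|Z)}m,\quad
\ell=2\tau+\frac{H(\Sigma_m|Z)}m.
\]
Here $\kappa$ records how much of $\Gamma$ has been given up, and a small $\ell$ will mean that what remains has small dimension. Our aim is to make $\ell$ small without increasing $\kappa+\ell$. The subgroup $V$ is trivial until Section~\ref{sec:torsion}, and no construction before that point changes it. Within proofs, we omit the conditioning on $Z$.

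\begin{lemma}\label{lem:start}
Under the hypothesis of Theorem~\ref{thm:energy}, there is a configuration of length $m$ with $V=0$ and $\kappa+\ell\le L$.
\end{lemma}

\begin{proof}
Let $(\mathbf X,\mathbf X')$ be a uniformly random solution counted by $E_{2m}(\Gamma)$, and use $\mathbf X$ with constant $Z$. The two tuples are independent and identically distributed given their common sum. Hence
\[
\log E_{2m}(\Gamma)=2H(\mathbf X)-H(\Sigma_m)=2m\log|\Gamma|-m(2\kappa+\ell).\qedhere
\]
\end{proof}

For a configuration, define
\[
a_i=I(X_i;X_1,\ldots,X_{i-1}|Z),\qquad c_i=2a_i+H(\Sigma_i|Z)-H(\Sigma_{i-1}|Z).
\]
By exchangeability, $a_i$ is non-decreasing in $i$. The averages of the $a_i$ and the $c_i$ are $\tau$ and $\ell$. The next lemma lets us change the weights in these averages.

\begin{lemma}[Reweighting]\label{lem:reweight}
Let $n_1,\ldots,n_m$ be positive integers whose sum $N$ is a power of two. There is a configuration of length $N$ with the same $\kappa$ and with
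\[
\tau'\le\frac1N\sum_in_ia_i,\qquad\ell'\le\frac1N\sum_in_ic_i.
\]
\end{lemma}

\begin{proof}
Put $\alpha_i=I(X_i;\Sigma_{i-1})$ and $\beta_i=I(X_i;\Sigma_i)$. Then $\alpha_i\le a_i$ and $\beta_i-\alpha_i=H(\Sigma_i)-H(\Sigma_{i-1})$, so $\alpha_i+\beta_i\le c_i$.

Choose a nearest-neighbor path on $\{0,\ldots,m\}$, from $0$ to $0$, that crosses each edge $\{i-1,i\}$ exactly $n_i$ times in each direction. For each value of $Z$, run a Markov chain in $\hat G/V$ along this path, starting at $0$. On an upward step to $i$, draw a label from the law of $X_i$ given that $\Sigma_{i-1}$ equals the current state, and add it to the state. On a downward step from $i$, draw a label from the law of $X_i$ given that $\Sigma_i$ equals the current state, and subtract it.

At height $i$ the state has the law of $\Sigma_i$. So every label has the law of $X_1$, and the chain ends at $0$. Thus the tuples $\mathbf U$ and $\mathbf D$ of upward and downward labels have a common sum $W$ modulo $V$. The time reversal of the chain is the chain of the reversed path, with the roles of $\mathbf U$ and $\mathbf D$ exchanged. We may therefore assume that $H(\mathbf U)\ge H(\mathbf D)$.

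Given all earlier labels, an upward label has entropy $H(X_1)-\alpha_i$ and a downward label has entropy $H(X_1)-\beta_i$. Using also $I(\mathbf U;\mathbf D)\ge H(W)$, we obtain
\begin{align*}
H(\mathbf U)&\ge NH(X_1)-\sum_in_i\alpha_i,\\
2H(\mathbf U)-H(W)\ge H(\mathbf U,\mathbf D)&=2NH(X_1)-\sum_in_i(\alpha_i+\beta_i).
\end{align*}
Permute $\mathbf U$ uniformly at random. This preserves the sum and does not decrease the entropy, so it gives the required configuration.
\end{proof}

Taking the $n_i$ equal, we can \emph{lengthen} a configuration by any power of two, without changing $\kappa$ and without increasing $\tau$ or $\ell$.

\begin{lemma}[Three moves]\label{lem:moves}
For every configuration of length $m$, there are numbers $x\in[0,\frac45]$ and $y\in\mathbb R$, and three configurations of length at most $4m$, whose parameters satisfy $\kappa_1,\kappa_2\ge\kappa$ and
\begin{align*}
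\kappa_1+\ell_1&\le\kappa+\ell+y, & \tau_1&\le x\tau,\\
\kappa_2+\ell_2&\le\kappa+\ell-y/2, & \tau_2&\le(3-x)\tau/2,\\
\kappa_3&\le\kappa+\ell+y+2\tau, & \ell_3&\le4y+12\tau.
\end{align*}
\end{lemma}

\begin{proof}
After lengthening if $m=1$, we may write $m=2n$. Let $\tau^-$ and $\ell^-$ be the parameters of the first half $X_{\le n}$; these are the averages of $a_i$ and $c_i$ over $i\le n$. Put $y=\ell^--\ell$ and $x=\min(\tau^-/\tau,\frac45)$, with $x=0$ if $\tau=0$. The chain rule gives
\begin{equation}\label{eq:half}
\tfrac1nH(X_{\le n}|X_{>n})=H(X_1)-2\tau+\tau^-.
\end{equation}

\emph{First move.} If $\tau^-\le\frac45\tau$, take the first half. Otherwise, take the first half and append $X_{>n}$ to $Z$. With $a=a_{n+1}\ge\tau^-$, equation \eqref{eq:half} gives $\kappa_1=\kappa+a$ and $\tau_1=2\tau-\tau^--a\le\frac25\tau$. Moreover,
\[
\kappa_1+2\tau_1\le\kappa+4\tau-3\tau^-\le\kappa+2\tau^-.
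\]
Conditioning does not increase $H(\Sigma_n)$, so $\kappa_1+\ell_1\le\kappa+\ell^-$.

\emph{Second move.} Apply Lemma~\ref{lem:reweight} with $n_i=1$ for $i\le n$ and $n_i=3$ for $i>n$. This gives $\tau_2\le(3\tau-\tau^-)/2$ and $\ell_2\le(3\ell-\ell^-)/2$.

\emph{Third move.} Take the first half and append $(\Sigma_n,X_{>n})$ to $Z$. Put $b_i=I(X_1;\Sigma_i,X_{>i})$. This is non-increasing in $i$ by data processing. Revealing $X_j,X_{j-1},\ldots,X_1$ in turn and using exchangeability,
\[
\frac1j\sum_{i\le j}b_i=H(X_1)-\frac1jH(X_{\le j}|\Sigma_j,X_{>j}).
\]
For $j=m$ this average is $\ell-\tau$. For $j=n$, call it $b$. By \eqref{eq:half}, $b\le2\tau-\tau^-+H(\Sigma_n)/n\le2\tau+\ell^-$. Now $\kappa_3=\kappa+b_n\le\kappa+b$ and $\tau_3=b-b_n$. Also $b_n$ is at least the average of the $b_i$ over $i>n$, which is $2(\ell-\tau)-b$. The new sum is determined by the new $Z$, and so
\[
\ell_3=2\tau_3\le4(b-\ell+\tau)\le4y+12\tau.\qedhere
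\]
\end{proof}

\subsection{Polarization}

Mixing the first two moves with weights $\frac13$ and $\frac23$ does not increase $\kappa+\ell$ on average, and it strictly decreases $\sqrt\tau$. To exploit this, put
\[
v_\lambda=\kappa+\ell+\lambda\sqrt\tau\qquad(\lambda>0).
\]
A \emph{$\lambda$-step} replaces a configuration by whichever of the first two moves has the smaller $v_\lambda$. Its \emph{gain} is the resulting decrease in $v_\lambda$. A small gain forces the third move to be cheap and effective.

\begin{lemma}\label{lem:step}
The gain $s$ of a $\lambda$-step satisfies $s\ge\lambda\sqrt\tau/500$. If $\tau\le\lambda^2$, then the third move satisfies $\kappa_3\le v_\lambda+10^4s$ and $\ell_3\le10^4s$. Here $\tau$, $v_\lambda$ and the third move refer to the configuration before the step.
\end{lemma}

\begin{proof}
The first claim follows by averaging, since $\frac13\sqrt x+\frac23\sqrt{(3-x)/2}\le0.998$ on $[0,\frac45]$. The second move alone gives $s\ge y/2-\lambda\sqrt\tau/4$, so $y\le252s$. If $\tau\le\lambda^2$, then $\tau\le\lambda\sqrt\tau\le500s$. Substitute these bounds into Lemma~\ref{lem:moves}.
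\end{proof}

We first halve $\ell$, allowing a loss of a constant factor.

\begin{lemma}\label{lem:halve}
There is an absolute constant $C_0\ge4$ such that every configuration of length $m$ yields one of length at most $C_0m$ with $\kappa'\le\kappa+3\ell$ and $\ell'\le\ell/2$.
\end{lemma}

\begin{proof}
Assume $\ell>0$, and perform $\lambda$-steps with $\lambda=\sqrt\ell$. Initially $v_\lambda\le\kappa+2\ell$, and the parameter $\kappa$ never decreases. So the gains sum to at most $2\ell$, and every configuration reached has $\tau$-parameter at most $\ell=\lambda^2$. One of the first $4\cdot10^4$ steps therefore has $10^4s\le\ell/2$. Make the third move in place of that step.
\end{proof}

This lemma does not increase $\kappa+6\ell$. It therefore remains to pass from $\kappa+\ell$ to $\kappa+6\ell$ with almost no loss.

\begin{lemma}\label{lem:lossless}
Let $L>0$ and $0<\xi\le\frac12$. Every configuration of length $m$ with $\kappa+\ell\le L$ yields one of length at most $\xi^{-C}m$ with $\kappa'\le(1+2\xi)L$ and $\ell'\le\xi L$.
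\end{lemma}

\begin{proof}
For $\lambda=\xi\sqrt L$ we have $v_\lambda\le(1+\xi)L$. By Lemma~\ref{lem:step}, a $(\lambda/0.998)$-step preserves this bound with $\lambda/0.998$ in place of $\lambda$. After $O(\log\frac1\xi)$ such steps, the bound holds for $\lambda=\sqrt L$.

Keep this $\lambda$ and continue to perform $\lambda$-steps, with gains $s_0,s_1,\ldots$. From now on $\tau\le v_\lambda/2\le\lambda^2$. Put $t_j=\xi L+s_0+\cdots+s_{j-1}$, so that after $j$ steps
\[
0\le v_\lambda\le(1+2\xi)L-t_j.
\]
Whenever $7\cdot10^4s_j>t_j$, the ratio $t_{j+1}/t_j$ exceeds a constant greater than $1$. Since $\xi L\le t_j\le2L$, some $j=O(\log\frac1\xi)$ has $7\cdot10^4s_j\le t_j$. Making the third move at that point gives $\kappa_3+6\ell_3\le(1+2\xi)L$. Finally, apply Lemma~\ref{lem:halve} $\lceil\log_2\frac1\xi\rceil$ times. Each of these $O(\log\frac1\xi)$ operations multiplies the length by at most a constant.
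\end{proof}

We use Chang's Lemma in the form \cite[Thm.~3.3]{Lee}: for every density $g$ on $G$ and every $\delta>0$, the set $\Spec_\delta(g)$ is $4\,\Ent(g)/\delta^2$-covered. We write $u_\gamma$ for the character corresponding to $\gamma\in\hat G$.

\begin{proof}[Proof of Theorem~\ref{thm:energy}(i)]
Lemmas~\ref{lem:start} and~\ref{lem:lossless}, with $\xi=1/(12L^3)$, give a configuration of length $M\le\xi^{-C}m$ with $\kappa+\ell/(\xi L)\le L+2$. The parameters are averages over $Z$, so we may condition on a value of $Z$ for which this still holds. Then $\kappa\le L+2$ and $\ell\le1/(4L)$.

Let $\nu$ be the law of $X_1$, let $p$ be the law of $\Sigma_M$, and let $q=\nu^{*M}$. By data processing, the relative entropy $D(p\,\|\,q)$ is at most $M\tau$. Put $\phi=\sum_\gamma\nu(\gamma)u_\gamma$. By Parseval and Jensen,
\[
\log\E|\phi|^{2M}=\log\sum_\gamma q(\gamma)^2\ge\sum_\gamma p(\gamma)\log\frac{q(\gamma)^2}{p(\gamma)}=-2D(p\,\|\,q)-H(\Sigma_M)\ge-M\ell.
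\]
The density $g=|\phi|^{2M}/\E|\phi|^{2M}$ therefore satisfies
\[
0\le\Ent(g)\le M\,\E\big[g\log|\phi|^2\big]+M\ell.
\]
Since $|\phi|\le1$, we get $\Ent(g)\le M\ell$. Since $\log t\le t-1$, we also get
\[
1-\ell\le\E\big[g|\phi|^2\big]\le\sum_{\gamma,\gamma_0}\nu(\gamma)\nu(\gamma_0)\,|\hat g(\gamma-\gamma_0)|.
\]
By Markov's inequality, for some $\gamma_0$ the set $S=\Gamma\cap(\gamma_0+\Spec_{1/2}(g))$ has $\nu(S)\ge1-2\ell\ge1-\frac1{2L}$. By Chang's Lemma, $S$ is $(16M\ell+1)$-covered.

Finally, $H(X_1)\le\log2+\nu(S)\log|S|+(1-\nu(S))\log|\Gamma|$. Hence
\[
\log\frac{|\Gamma|}{|S|}\le\frac{\kappa+\log2}{\nu(S)}\le(L+3)\Big(1+\frac1L\Big)\le L+7.\qedhere
\]
\end{proof}

\subsection{Groups of bounded exponent}\label{sec:torsion}

Assume now that $rG=0$. The logarithmic factor in part (i) arises because Lemma~\ref{lem:halve} increases the length. We will compensate for this by enlarging $V$.

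For random elements $X,Y$ of an abelian group, let $\dist(X,Y)=H(X'-Y')-\frac12H(X)-\frac12H(Y)$, where $X',Y'$ are independent copies. We need two known results. The first is the entropic Balog--Szemer\'edi--Gowers inequality \cite[Lemma~A.2]{GGMT1}:
\begin{equation}\label{eq:bsg}
\E_{z\sim X+Y}\,\dist\big((X|X+Y=z),(Y|X+Y=z)\big)\le3I(X;Y)+2H(X+Y)-H(X)-H(Y).
\end{equation}
The second is the entropic form of Marton's conjecture \cite[Thm.~1.3]{GGMT2}: in a group annihilated by $r$, there is a subgroup $F$ with $\dist(X,U_F)=O(r^3\dist(X,Y))$, where $U_F$ is uniform on $F$. The distance $\dist(X,U_F)$ equals $H(X\bmod F)+\frac12\log|F|-\frac12H(X)$ and is at least $\frac12\big|H(X)-\log|F|\big|$. It follows that
\begin{equation}\label{eq:pfr}
H(X\bmod F)\le O_r(\dist(X,Y)),\qquad\log|F|\le H(X)+O_r(\dist(X,Y)).
\end{equation}

For a sequence $W=(W_1,W_2,\ldots)$ of group elements, put
\[
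P_k(W)=\sum_{i=1}^{r-1}i\,\big(W_{(i-1)k+1}+\cdots+W_{ik}\big).
\]
The next lemma is a variant of the main step of \cite{CZ} for variables that are only approximately independent.

\begin{lemma}\label{lem:local}
For every $0<\theta<1$, there are $c>0$ and a power $R$ of $r$, depending only on $r$ and $\theta$, with the following property. Given $Z$, let $W_1,\ldots,W_{2R}$ be exchangeable elements of a quotient of $\hat G$ determined by $Z$, and let $u=H(W_1|Z)>0$. Suppose that their total correlation given $Z$ is at most $cu$, and that
\[
H(W_1+\cdots+W_k|Z)\le k^{1-\theta}u\qquad\text{for every power $k\le R$ of $r$.}
\]
Then there are a power $k\le R/r$ of $r$ and a subgroup $F^*$ determined by $Z,W_{R+1},\ldots,W_{2R}$ such that
\[
\E\log|F^*|\le u/c,\qquad H(P_k(W)\bmod F^*\,|\,Z,F^*)\le H(P_k(W)|Z)-cu.
\]
\end{lemma}

\begin{proof}
We will choose constants $\eta,n,R,c$ in this order. Let $\iota\le cu$ be the total correlation. Two disjoint groups of the $W_i$ have mutual information at most $\iota$. So a conditional entropy that involves only one group drops by at most $\iota$ if we also condition on a function of the other. We use this fact repeatedly. \emph{Copies} of a function of the $W_i$ are obtained by evaluating it on disjoint sets of indices.

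\emph{Step 1: stabilizing the growth.} We build a tree of pairs $\omega=(A,B)$ of functions of the $W_i$, and write $h(\omega)=H(A|B)$. The root has $A=W_1$ and $B$ constant. Using copies $(A_i,B_i)$, define the $r$ children of $\omega$ by
\[
\omega\ssum=\big(A_1+\cdots+A_r,\ (B_i)_{i\le r}\big),\qquad
\omega\fib_k=\big(A_k,\ (A_1+\cdots+A_k,(B_i)_{i\le k})\big)\quad(2\le k\le r).
\]
In every pair, $A$ is a sum of distinct $W_i$ whose number is a power of $r$. Revealing $A_1+\cdots+A_r$ and then $A_r,\ldots,A_2$ gives
\begin{equation}\label{eq:children}
h(\omega\ssum)+\sum_{k=2}^rh(\omega\fib_k)=r\,h(\omega)+O_r(\iota).
\end{equation}
Let $\beta(\omega)=h(\omega\ssum)/h(\omega)$, which lies in $[0,r]$ and is at most $r^{1-\theta}$ at the root. Starting there, move to a child $\omega'$ as long as one exists with $h(\omega')\ge\eta h(\omega)$ and $\beta(\omega')\le\beta(\omega)-\eta$. After at most $r/\eta$ moves we stop at a pair $\omega=(A,B)$. Its values $h=h(\omega)$ and $\beta=\beta(\omega)$ satisfy $h\ge\eta^{r/\eta}u$ and $\beta\le r^{1-\theta}$, and every child satisfies
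\begin{equation}\label{eq:stable}
h(\omega'\ssum)\ge(\beta-\eta)h(\omega')-r\eta h.
\end{equation}

\emph{Step 2: a local subgroup.} As in \cite{GGMT2}, take an array of copies $(A_{ij},B_{ij})$ indexed by $i,j\in\mathbb Z/r\mathbb Z$. Let $T$ consist of $\sum_{i,j}A_{ij}$ and all the $B_{ij}$, and put $P=\sum_{i,j}iA_{ij}$ and $P'=\sum_{i,j}jA_{ij}$.

Given $T$, the vector of column sums has entropy at most $r\,h(\omega\ssum)-h(\omega\ssum\ssum)$. Now condition also on the row sums, and reveal the columns one at a time. When $k\ge2$ columns remain, the sum of the next one has entropy at least $h(\omega\fib_k\ssum)-\iota$. Since $P$ is a function of the row sums and $P'$ of the column sums, \eqref{eq:children} and \eqref{eq:stable} give
\[
\zeta:=I(P;P'|T)\le r\beta h-\sum_{\omega'}h(\omega'\ssum)+O_r(\iota)\le2r^2\eta h,
\]
where $\omega'$ runs over the children of $\omega$ and $c$ is small enough.

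Each of $P$, $P'$ and $P+P'$ uses every coefficient modulo $r$ exactly $r$ times. So they have the same entropy $q$ given $T$. Conditioning on the whole array except for one entry of row $1$ and $k-1$ entries of row $0$ shows that $q\ge h(\omega\fib_k)-\iota$ for $2\le k\le r$. As $r-r^{1-\theta}\ge\theta(r-1)$, equation \eqref{eq:children} yields $q\ge\theta h/2$. We may therefore make $\zeta/q$ as small as we like by the choice of $\eta$.

Let $T'=(T,P+P')$, so that $H(P|T')=q-\zeta$. By \eqref{eq:bsg}, the laws of $P$ and $P'$ given $T'$ are at average distance at most $3\zeta$. Apply \eqref{eq:pfr} for each value of $(Z,T')$. For small $\eta$, this gives a subgroup $F$ determined by $(Z,T')$ such that, with $Y=(T',P\bmod F)$,
\[
\E\log|F|\le2q,\qquad H(P|Y)\ge\tfrac45q.
\]
Up to relabeling, $P=P_k(W)$ for a power $k=O_{r,\theta}(1)$ of $r$. In particular $q\asymp_{r,\theta}u$.

\emph{Step 3: a global subgroup.} Let $n$ be a power of $r$, and take copies $(P^{(t)},Y^{(t)},F^{(t)})$ for $1\le t\le n$. Choose $R$ large enough to accommodate them. Put $Q_t=P^{(1)}+\cdots+P^{(t)}$ and $F_t=F^{(1)}+\cdots+F^{(t)}$. The variables $Y^{(<t)}$ determine $F_{t-1}$ and $Q_{t-1}\bmod F_{t-1}$. Hence
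\begin{align*}
H(Q_t|Y^{(\le t)})&\ge H(P^{(t)}\bmod F_{t-1}|Y^{(\le t)})+H(Q_{t-1}|Y^{(\le t)},P^{(t)})\\
&\ge H(P^{(t)}\bmod F_{t-1}|Y^{(\le t)})+H(Q_{t-1}|Y^{(<t)})-\iota.
\end{align*}
On the other hand, the growth hypothesis gives $H(Q_n)\le r(nk)^{1-\theta}u$, which is at most $nq/5$ for large $n$. So some $t$ has $H(P^{(t)}\bmod F_{t-1}|Y^{(\le t)})\le q/5+\iota$, while $H(P^{(t)}|Y^{(\le t)})\ge4q/5-\iota$. For $F^*=F_{t-1}$ and small $c$, it follows that $H(P^{(t)}\,|\,P^{(t)}\bmod F^*,F^*)\ge q/2$. Therefore
\[
H(P^{(t)}\bmod F^*|F^*)\le H(P^{(t)})-q/2,\qquad\E\log|F^*|\le2nq.
\]
The variable $P^{(t)}$ and the subgroup $F^*$ depend on disjoint sets of the $W_i$, so relabeling completes the proof.
\end{proof}

We can now shorten a configuration by a large factor while increasing $\ell$ by only a small power of that factor.

\begin{lemma}[Shortening]\label{lem:shorten}
Let $0<\theta<\frac12$, and let $N$ be a power of two that is sufficiently large in terms of $r$ and $\theta$. Every configuration of length $m\ge2N$ yields one of length $m/(2N)$ with
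\[
\kappa'\le\kappa+\ell,\qquad\ell'\le6N^{2\theta}\ell,\qquad\E\log|V'|\le\E\log|V|+O_{r,\theta,N}(m\ell).
\]
\end{lemma}

\begin{proof}
Put $h=m\ell$. Split the $X_i$ into $2N$ equal blocks, with sums $U_1,\ldots,U_{2N}$. In a sequence of rounds, we append blocks from the second half to $Z$ and enlarge $V$. Let $Z'$ and $V'$ denote the current values; $V'$ is always determined by $Z'$. For $k\le N$, put
\[
u(k)=H(U_1+\cdots+U_k\bmod V'\,|\,Z').
\]

Two bounds hold throughout. First, the first $k$ blocks have mutual information at most $m\tau$ with the others, so
\begin{equation}\label{eq:uk}
u(k)\le H(\Sigma_m|Z)+m\tau\le h.
\end{equation}
Second, monotonicity gives $a_{3m/4}\le4\tau\le2\ell$, and at most half of the $X_i$ have been revealed. So for $j\le N/2$, the $X_i$ in any $j$ unrevealed blocks have total correlation at most $jh/N$ given $Z'$.

We perform a round whenever $u(1)>N^{2\theta-1}h$. Let $\mathcal K$ be the set of powers of $r$ up to $N/r$, and choose $k\in\mathcal K$ to maximize $Q=u(k)/k^{1-\theta}$. Then $Q>N^{2\theta-1}h$, and with \eqref{eq:uk} this gives
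\[
k\le N^{1-\theta},\qquad u(k)\ge N^\theta\cdot kh/N.
\]
Let $R$ and $c$ be as in Lemma~\ref{lem:local}. Form $W_1,\ldots,W_{2R}$ as sums modulo $V'$ of disjoint groups of $k$ blocks. Use the first $Rk$ blocks, in order, for $W_1,\ldots,W_R$, and unrevealed blocks of the second half for the rest. Their total correlation is at most $2RN^{-\theta}u(k)\le cu(k)$, and the growth hypothesis holds by the choice of $k$. Apply Lemma~\ref{lem:local}, append the $Rk$ blocks used from the second half to $Z'$, and replace $V'$ by the preimage of $F^*$. This increases $\E\log|V'|$ by at most $h/c$.

To bound the number of rounds, consider
\[
\Phi=\sum_{j\in\mathcal K}j^{\theta-1}H(P_j(U)\bmod V'\,|\,Z').
\]
Before a round, each term is at most $rQ$. During the round no term increases, and one decreases by at least $cQ/R$. So $\Phi$ is multiplied by at most $1-c/(rR|\mathcal K|)$. Initially $\Phi\le r|\mathcal K|h$, and a round is possible only if $\Phi\ge cQ/R\ge ch/(RN)$. Hence there are $O_{r,\theta}(\log^2N)$ rounds. Each reveals at most $RN^{1-\theta}$ blocks, so for large $N$ the second half is never exhausted.

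When the process ends, take the first block together with $Z'$ and $V'$. Then $\kappa'\le\kappa+a_{m/2+1}\le\kappa+2\tau$ and $\tau'\le2\ell$. Finally, $\ell'=2\tau'+2Nu(1)/m\le4\ell+2N^{2\theta}\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}(ii)]
Let $\theta=1/(4\log_2C_0)$, and let $N$ be a large power of two depending on $r$. Given a configuration of length $M\ge2N$, apply Lemma~\ref{lem:shorten} once and then Lemma~\ref{lem:halve} $\lceil\log_2(12N^{2\theta})\rceil$ times. The resulting length is $O(N^{-1/2}M)$, so it is at most $M$ and we may lengthen back to $M$. Thus, for some $A=A(r)\ge1$, we obtain a configuration of the \emph{same} length with
\begin{equation}\label{eq:round}
\ell'\le\ell/2,\qquad\kappa'\le\kappa+A\ell,\qquad\E\log|V'|\le\E\log|V|+AM\ell.
\end{equation}

Put $\xi=\e/(10A)$. By Lemmas~\ref{lem:start} and~\ref{lem:lossless} and lengthening, there is a configuration of length $2N\le M\le O_r(\e^{-C}m)$ with $V=0$, $\kappa\le(1+2\xi)L$ and $\ell\le\xi L$. Iterate \eqref{eq:round} until $M\ell\le\xi L$. At that point
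\[
\kappa\le(1+2\xi+2A\xi)L,\qquad\E\log|V|\le ML.
\]
As in \eqref{eq:uk}, $H(X_1\bmod V|Z)\le M\ell\le\xi L$. Hence $H(X_1|Z)\le\xi L+\E\log|\Gamma\cap(X_1+V)|$, and so
\[
\E\left[\log\frac{|\Gamma|}{|\Gamma\cap(X_1+V)|}+\frac{\e}{2M}\log|V|\right]\le\kappa+\xi L+\frac{\e L}2\le(1+\e)L.
\]
Choose an outcome for which the bracket is at most $(1+\e)L$. Both of its terms are non-negative. So the coset $X_1+V$ contains enough of $\Gamma$, and $\log|V|\le3ML/\e$.
\end{proof}

\section{Covering the large spectrum}\label{sec:spectrum}

Let $f$ be a density on $G$ with respect to the uniform measure, with $\hat f(\gamma)=\E[f\,\overline{u_\gamma}]$, and write $K=K(f)$. We use a standard bound, due to Shkredov \cite{Shkredov} in the case of sets: every $\Gamma\subseteq\Spec_\delta(f)$ satisfies
\begin{equation}\label{eq:shk}
E_{2m}(\Gamma)\ge e^{-K}\delta^{2m}|\Gamma|^{2m}.
\end{equation}
Indeed, for suitable unimodular coefficients $z_\gamma$, H\"older's inequality gives
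\[
\delta|\Gamma|\le\E\Big[f\sum_{\gamma\in\Gamma}z_\gamma\overline{u_\gamma}\Big]\le\|f\|_{2m/(2m-1)}\,E_{2m}(\Gamma)^{1/(2m)}\le\|f\|_2^{1/m}E_{2m}(\Gamma)^{1/(2m)}.
\]

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m$ be a power of two in $[K,2K]$, and let $L=2\log(1/\delta)+1$. By \eqref{eq:shk} and Theorem~\ref{thm:energy}(i), every non-empty $\Gamma\subseteq\Spec_\delta(f)$ has a $2K(2L)^C$-covered subset of size at least $e^{-8}\delta^2|\Gamma|$.

If $\rho\le\frac12$, remove such a subset from the spectrum and repeat, $t=\lceil2e^8\rho/\delta^2\rceil$ times in all. The union of the removed sets is $2tK(2L)^C$-covered, and it contains at least a fraction $1-e^{-2\rho}\ge\rho$ of the spectrum. If $\rho>\frac12$, use Chang's Lemma and $\Ent(f)\le K$. Since $\log(1/\delta)\ge3$, constant factors can be absorbed into the exponent $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
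Put $b=\log(1/\delta)$. If $K\le\e b$, then Parseval gives $|\Spec_\delta(f)|\le\delta^{-2-\e}$, and $S=\{0\}$ suffices.

Otherwise, let $m$ be a power of two between $2K/(\e b)$ and $4K/(\e b)$, and let $L=(2+\e/2)b$. By \eqref{eq:shk}, Theorem~\ref{thm:energy}(ii) applies to $\Gamma=\Spec_\delta(f)$; we use it with $\e/5$ in place of $\e$. We have $(1+\e/5)L\le(2+\e)b$ and $mL\le9K/\e$. So a coset of a subgroup $V$ with $\log|V|\le O_r(\e^{-C-1}K)$ contains a $\delta^{2+\e}$-fraction of the spectrum. A maximal dissociated subset of $V$ covers $V$ and has at most $\log_2|V|$ elements. Hence the coset is $(1+\log_2|V|)$-covered.
\end{proof}

For relative entropy, one can use Theorem~\ref{thm:approx} in the proof of \cite[Thm.~3.2]{Lee}, which takes $\eta=\delta/(2\sqrt2)$. This shows that a $(\delta/2)$-fraction of $\Spec_\delta(f)$ is $d$-covered for
\begin{equation}\label{eq:bloom}
d\le20\sqrt2\,\frac{\Ent(f)}\delta+2.
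\end{equation}

\subsection{Lower bounds}

All of the examples are in $G=\mathbb F_2^n$, with $\delta<e^{-3}$. Let $\gamma_1,\ldots,\gamma_n$ be the standard basis of $\hat G$.

\paragraph{The trade-off.} Let $f=\prod_i(1+2\delta u_{\gamma_i})$ with $n\ge\delta^{-2}$. Then $K(f)\le5n\delta^2$ and $\Spec_\delta(f)=\{0,\gamma_1,\ldots,\gamma_n\}$. A $d$-covered subset of the spectrum has at most $d+1$ elements, so covering a $\rho$-fraction requires
\[
d\ge\frac{\rho}{5\delta^2}K(f)-1.
\]
Thus Theorem~\ref{thm:main} is optimal up to its logarithmic factor, and the exponent in Theorem~\ref{thm:torsion} cannot be taken below $2$. The linear dependence on $K(f)$ is also necessary. For the density of a subgroup of index $2^k$, covering a $\rho$-fraction requires $d\ge k-\log_2(1/\rho)$.

\paragraph{The approximation theorem.} Take the same $f$, with $\eta=\delta$ and $\cF=\{u_{\gamma_i}\}$, so that $\Ent(f)\le4n\eta^2$. If $\|f-g\|_\cF\le\eta$, then $\langle g,u_{\gamma_i}\rangle\ge\eta$ for every $i$, which forces $\cF'=\cF$. A degree-$d$ Riesz product $R$ is non-negative and depends on at most $d$ coordinates, so $\sum_i\langle R,u_{\gamma_i}\rangle\le d\,\E R$. Hence $d\ge n\eta$. We conclude that $|\cF'|\ge\Ent(f)/(4\eta^2)$ and $d\ge\Ent(f)/(4\eta)$, matching Theorem~\ref{thm:approx}.

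\paragraph{Relative entropy.} Let $f=1-2\delta+2\delta\cdot2^n\mathbf 1_{\{0\}}$. Then $\Spec_\delta(f)=\hat G$, and convexity gives $\Ent(f)\le2\delta n\log2$. If $d\le\Ent(f)/(3\delta)$, then $d\le n/2$, so a $d$-covered set contains at most a $2^{-n/2}$-fraction of the spectrum. Since $n$ is arbitrary, \eqref{eq:bloom} is optimal up to a constant factor for every fraction that depends only on $\delta$.

\end{document}
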